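\documentclass[10pt]{amsart}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{definition}{Definition}
\newtheorem{proposition}{Proposition}

\def\Z{{\mathbb Z}}

\title[Dwork's congruences by a single induction]{Dwork's congruences for constant terms\\ by a single induction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the congruences of Mellit and Vlasenko for the constant terms of powers of a Laurent polynomial, valid for every prime. It consists of one induction, which shows that certain explicit Laurent polynomials are sums of derivatives.
\end{abstract}

\maketitle

\section{The congruences}\label{sec:cong}

Our subject is the following result of Anton Mellit and Masha Vlasenko~\cite{MV}.

\begin{theorem}\label{Th}
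Let $p$ be a prime and $\Lambda\in\Z_p[x_1^{\pm1},\dots,x_d^{\pm1}]$. Suppose that the Newton polyhedron $\Delta$ of $\Lambda$ has exactly one interior integral point, namely the origin. Write $b_n$ for the constant term of $\Lambda^n$, and put
\[
f(X)=\sum_{n\ge0}b_nX^n,\qquad f_s(X)=\sum_{0\le n<p^s}b_nX^n\quad(s\ge0).
\]
Then for all $s\ge1$
\begin{equation}\label{c1}
\frac{f(X)}{f(X^p)}\equiv\frac{f_s(X)}{f_{s-1}(X^p)}\mod p^s\Z_p[[X]]
\end{equation}
and
\begin{equation}\label{c2}
f_{s+1}(X)f_{s-1}(X^p)\equiv f_s(X)f_s(X^p)\mod p^s\Z_p[X].
\end{equation}
\end{theorem}

Congruences of this shape were found by Bernard Dwork~\cite{Dw} for hypergeometric series. Under the hypothesis of the theorem, Kira Samol and Duco van Straten~\cite{SvS} proved the companion congruence
\begin{equation}\label{digits}
b_{n+mp^s}\,b_{\lfloor n/p\rfloor}\equiv b_n\,b_{\lfloor n/p\rfloor+mp^{s-1}}\mod p^s
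\qquad(n,m\ge0,\ s\ge1).
\end{equation}

The proof in~\cite{MV} expands $\Lambda^n$ into ghost terms, groups them by indecomposable tuples, and concludes with a bijection between pairs of partitions of digit strings; see~\cite{VZ1} for an extension. Related congruences for Hasse--Witt matrices were proved more briefly by Vlasenko~\cite{Vl} and by Varchenko and Zudilin~\cite{VZ2}. They define ghosts recursively, bound their valuations and Newton polyhedra, derive a convolution formula, and use it in a further induction with telescoping products. A different proof of Theorem~\ref{Th} is due to Beukers and Vlasenko~\cite{BV2}. It rests on the theory, developed in~\cite{BV1} for odd $p$, of the Cartier operator on a completed module of rational functions, and in particular on the structure theorem for its unit-root quotient~\cite[Theorem~4.3]{BV1}.

The proof below needs no ghosts, no rational functions of $x$ and no Cartier operator. It is closest to that of Beukers and Vlasenko, who build on work of Katz~\cite{Ka}. From them we take the idea of computing modulo derivatives, and of treating $p^s$-th powers as constants modulo $p^s$ (see \cite[Lemmas~2.2 and~5.1]{BV1} and \cite[\S4]{BV2}). What we add is the induction hypothesis $D_s\in E$ of Lemma~\ref{lem}, together with the observation that it propagates: a polynomial with small support which is a sum of derivatives modulo $p^s$ is itself a sum of derivatives, provided its constant term vanishes.

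\medskip

We work in the rings
\[
A=\Z_p[[X]],\qquad R=A[x_1^{\pm1},\dots,x_d^{\pm1}].
\]
The \emph{exponents} of $H=\sum a_ux^u\in R$ are the $u\in\Z^d$ with $a_u\ne0$, and its \emph{constant term} is $[H]_0=a_0\in A$. Taking the constant term is $A$-linear and commutes with the ring endomorphism $H\mapsto H^\sigma=H(X^p,x_1^p,\dots,x_d^p)$.

\begin{definition}
Let $\theta_i=x_i\,\partial/\partial x_i$. The elements of the $A$-module
\[
E=\theta_1R+\dots+\theta_dR
\]
are called exact.
\end{definition}

Since $b_0=1$, every $f_s$ and every $f_s^\sigma$ is a unit of $A$. Put $g=X\Lambda$ and
\[
P_s=\sum_{0\le n<p^s}g^n,\qquad\text{so that}\quad [P_s]_0=f_s .
\]
For $s\ge1$ let
\[
\lambda_s=f_s/f_{s-1}^\sigma\in A,\qquad D_s=P_s-\lambda_sP_{s-1}^\sigma\in R .
\]
Theorem~\ref{Th} will be read off from the next statement.

\begin{lemma}\label{lem}
For every $s\ge1$ we have $D_s\in E$ and $\lambda_{s+1}\equiv\lambda_s\mod p^sA$.
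\end{lemma}

For instance, if $p=2$ and $\Lambda=x+x^{-1}$, then $\lambda_2=1+2X^2$ and
\[
D_2=(X+3X^3)(x+x^{-1})-2X^4(x^2+x^{-2})+X^3(x^3+x^{-3}).
\]
This is exact because there is no constant term and the coefficients of $x^{\pm2}$ are even.

Section~\ref{sec:exact} lists three properties of exact polynomials. Lemma~\ref{lem} is proved in Section~\ref{sec:point} and the theorem in Section~\ref{sec:proof}, where we also recover~\eqref{digits}.

\section{Exact polynomials}\label{sec:exact}

\begin{proposition}\label{exact}
Let $s\ge0$ and $H\in E+p^sR$. Then
\begin{itemize}
\item[(i)] $[H]_0\in p^sA$;
\item[(ii)] $G^{p^s}H\in E+p^sR$ for every $G\in R$;
\item[(iii)] if $H$ has no exponent in $p^{s+1}\Z^d$, then $H\in E$.
\end{itemize}
\end{proposition}

\begin{proof}
Write $H=\theta_1H_1+\dots+\theta_dH_d+p^sH_0$. Part (i) holds because $\theta_ix^u=u_ix^u$. Part (ii) holds because $G^{p^s}\theta_iH_i\equiv\theta_i(G^{p^s}H_i)$ modulo $p^s$, by the Leibniz rule.

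For (iii), erase from $H_0,\dots,H_d$ all terms with exponent in $p^{s+1}\Z^d$. As the $\theta_i$ only rescale monomials, this does not change $H$. Each remaining exponent $u$ of $H_0$ has a coordinate $u_i$ not divisible by $p^{s+1}$. Then $p^s/u_i\in\Z_p$ and $p^sx^u=(p^s/u_i)\,\theta_ix^u\in E$. Hence $p^sH_0\in E$.
\end{proof}

\section{The interior point and the induction}\label{sec:point}

The hypothesis on $\Delta$ enters only here.

\begin{proposition}\label{support}
For $s\ge1$ the polynomial $D_s$ has no exponent in $p^s\Z^d$.
\end{proposition}

\begin{proof}
Every exponent $u$ of $P_s$ or of $P_{s-1}^\sigma$ lies in $n\Delta$ for some $0\le n<p^s$. Since $\Delta$ is convex and $0$ is an interior point, $u/p^s$ is interior to $\Delta$, so it can be integral only if $u=0$. Finally, $[D_s]_0=f_s-\lambda_sf_{s-1}^\sigma=0$.
\end{proof}

Recall that $G^p\equiv G^\sigma$ modulo $p$ for all $G\in R$. By the binomial theorem, taking $p$-th powers turns a congruence modulo $p^k$, $k\ge1$, into one modulo $p^{k+1}$. Therefore
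\begin{equation}\label{frob}
G^{p^s}\equiv\bigl(G^{p^{s-1}}\bigr)^\sigma\mod p^sR\qquad(s\ge1).
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem}]
Proposition~\ref{support} and the case $s=0$ of Proposition~\ref{exact}(iii) give $D_1\in E$. Assuming $D_s\in E$, we show that $\lambda_{s+1}\equiv\lambda_s$ modulo $p^s$ and that $D_{s+1}\in E$.

Multiply $D_s$ by $Q=\sum_{j=0}^{p-1}g^{jp^s}$. We have $QP_s=P_{s+1}$, and by~\eqref{frob}
\[
QP_{s-1}^\sigma\equiv\Bigl(\,\sum_{j=0}^{p-1}g^{jp^{s-1}}P_{s-1}\Bigr)^{\sigma}=P_s^\sigma\mod p^sR .
\]
Since $QD_s\in E+p^sR$ by Proposition~\ref{exact}(ii), it follows that
\begin{equation}\label{step}
P_{s+1}-\lambda_sP_s^\sigma\in E+p^sR .
\end{equation}
The constant term of this polynomial is $(\lambda_{s+1}-\lambda_s)f_s^\sigma$, and $f_s^\sigma$ is a unit. Thus $\lambda_{s+1}\equiv\lambda_s$ modulo $p^s$ by Proposition~\ref{exact}(i). We may now replace $\lambda_s$ with $\lambda_{s+1}$ in~\eqref{step}, which gives $D_{s+1}\in E+p^sR$. By Proposition~\ref{support}, $D_{s+1}$ has no exponent in $p^{s+1}\Z^d$, so $D_{s+1}\in E$ by Proposition~\ref{exact}(iii).
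\end{proof}

\section{Proof of Theorem~\ref{Th}}\label{sec:proof}

\begin{proof}
Clearing denominators in $\lambda_{s+1}\equiv\lambda_s$ gives~\eqref{c2}. Lemma~\ref{lem} also shows that $\lambda_k\equiv\lambda_s$ modulo $p^s$ for all $k\ge s$. Since $\lambda_k$ agrees with $f/f^\sigma$ modulo $X^{p^k}$, letting $k\to\infty$ gives~\eqref{c1}.
\end{proof}

We close with two byproducts. First, multiply $D_s$ by $\sum_{j=0}^{m-1}g^{jp^s}$ instead of $Q$, and take constant terms as before. In view of~\eqref{c1}, the result is the refinement~\cite[(7)]{BV2}:
\[
\sum_{0\le n<mp^s}b_nX^n\equiv\frac{f(X)}{f(X^p)}\sum_{0\le n<mp^{s-1}}b_nX^{pn}\mod p^sA\qquad(m,s\ge1).
\]

Second, the same induction proves~\eqref{digits}. Write $n'=\lfloor n/p\rfloor$ and $h=1+X\Lambda$, and put
\[
B_n=[h^n]_0=\sum_{k=0}^n\binom nk b_kX^k,\qquad
\mu_n=B_n/B_{n'}^\sigma,\qquad
C_n=h^n-\mu_n(h^{n'})^\sigma .
\]
The proof of Proposition~\ref{support} shows that $C_n$ has no exponent in $p^s\Z^d$ when $n<p^s$. In particular $C_n\in E$ for $n<p$. Suppose that $s\ge1$ and $C_n\in E$ for all $n<p^s$. For such $n$ and $N=n+mp^s$, multiplying $C_n$ by $h^{mp^s}$ gives
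\[
h^N-\mu_n(h^{N'})^\sigma\in E+p^sR .
\]
As after~\eqref{step}, we get $\mu_N\equiv\mu_n$ modulo $p^s$ for all $m\ge0$, and $C_N\in E$ whenever $N<p^{s+1}$. By induction, for every $s\ge1$ the class of $\mu_n$ modulo $p^s$ depends only on $n$ modulo $p^s$. So for arbitrary $n,m\ge0$ and $N=n+mp^s$,
\[
B_NB_{n'}^\sigma\equiv B_nB_{N'}^\sigma\mod p^s .
\]
(For odd $p$, polynomial congruences of this kind appear in~\cite[Theorem~2.9]{VZ1}.) Comparing the coefficients in degree $N+pn'=n+pN'$ yields $b_Nb_{n'}\equiv b_nb_{N'}$, which is~\eqref{digits}.

\end{document}
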